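# Weighted automata and logics on infinite nested words: a proof by two prenex rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Droste and Dück proved that weighted stair Muller automata on infinite nested words are equivalent to three fragments of weighted MSO logic, under three hypotheses on the weights. We give a short proof of the whole theorem. The three restrictions on conjunction turn out to be three sufficient conditions for the same prenex rule. That rule and one for disjunction bring every formula to the form $\exists\bar U\,\forall x\,\alpha$, and a single automaton construction finishes the proof. No closure property of weighted automata is needed.

## 1. Previous work and what is new

The theorem (Theorem 1 below) is due to Droste and Dück [DD]. It extends results for words by Droste and Gastin [DG] and Droste and Meinecke [DM]. Its harder direction, from logic to automata, is proved in [DD] in two stages.

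1. A separate theorem, with its own induction, reduces the two larger fragments to the smallest one.
2. A second induction builds a weighted automaton for each subformula. It needs constructions for step functions, sums, products with regular languages, projections and universal quantification. It also needs invariance of regularity under a change of the set of free variables.

I know of no other proof of the full theorem, but streamlined proofs exist in neighbouring settings.

- Gastin and Monmege [GM] give a modular proof for a core logic on finite words and trees, with a separate translation from the traditional logic.
- Droste and Perevoshchikov [DP] reduce to the unweighted theorem through Nivat decompositions of automata and of sentences. Their logical characterization concerns finite timed words, idempotent addition and a version of the smallest fragment.
- Perevoshchikov [P] uses that method for a different logic on $\omega$-words.

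**What is new** is a proof of all three parts, for arbitrary and possibly non-idempotent addition, from two prenex rules, one induction on formulas and one automaton construction. Stage 1, the closure lemmas of stage 2, and weighted automata for formulas with free variables all disappear. No intermediate logic or decomposition theorem replaces them. The only external input is the unweighted theorem of [AM, LMS], which [DD] also assumes, and we apply it once. The whole proof is Section 3. Section 4 recovers the theorem of stage 1, in a stronger form, from the same rules.

Several ingredients are known. The encoding of runs by sentences $\exists\bar X\,\forall x\,\alpha$ is that of [DG]. Reducing a whole sentence to one unweighted language follows [DP, P]. The automaton in Lemma 2 adapts the one in [P, Section 3], which stores guesses in states as in [DV]. Related normal forms for other quantitative logics appear in [AMR, AP].

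## 2. Definitions and statement

The definitions are those of [DD]. The appendix comments on two conventions.

### Nested words

Let $\mathbb N=\{1,2,\dots\}$. A *nested $\omega$-word* $w$ over a finite alphabet $\Sigma$ is a word $a_1a_2\cdots$ with a set $\nu$ of edges $(i,j)\ne(-\infty,\infty)$, where $i\in\mathbb N\cup\{-\infty\}$, $j\in\mathbb N\cup\{\infty\}$ and $i<j$. Edges do not cross, and each position is an end of at most one edge.

A position is a *call* if it starts an edge, a *return* if it ends one, and *internal* otherwise. A return $j$ is *pending* if $\nu(-\infty,j)$. A position $i$ is *top-level* if no edge $(j,k)\in\mathbb N^2$ has $j<i<k$.

### Weights

An *$\omega$-pv-monoid* $(D,+,\mathrm{Val},\diamond,0,1)$ consists of:

- a complete monoid $(D,+,0)$, so arbitrary families can be summed, sums can be regrouped and reindexed, and zero terms can be dropped;
- a binary operation $\diamond$ for which $1$ is neutral and $0$ is absorbing;
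- a map $\mathrm{Val}:D^\omega\to D$ that sends $(1,1,\dots)$ to $1$ and every sequence containing $0$ to $0$.

We apply $\diamond$ to sequences termwise.

$D$ is *left-distributive* if $d\diamond\sum_j d_j=\sum_j d\diamond d_j$ always holds, and

$$d\diamond\mathrm{Val}(e)=\mathrm{Val}(d^*\diamond e)\qquad(d\in D,\ e\in D^\omega).\tag{1}$$

Here either $d^*=(d,d,d,\dots)$ for all $d$ (the *left-Val-distributive* case), or $d^*=(d,1,1,\dots)$ for all $d$ (the *left-multiplicative* case). We fix a case that holds. Taking $e=(1,1,\dots)$ gives $\mathrm{Val}(d^*)=d$.

$D$ is a *cc-$\omega$-valuation semiring* if, in addition, $\diamond$ is associative, distributes over arbitrary sums on both sides, and satisfies

$$\mathrm{Val}(e)\diamond\mathrm{Val}(e')=\mathrm{Val}(e\diamond e')\quad\text{whenever } e_i\diamond e'_j=e'_j\diamond e_i\text{ for all }j<i.\tag{2}$$

### Automata

A *weighted stair Muller nested word automaton* $\mathcal A=(Q,I,\delta,\mathfrak F)$ has a finite nonempty state set $Q$, initial states $I\subseteq Q$ and a family $\mathfrak F\subseteq 2^Q$. It assigns a weight $\delta(t)\in D$ to every *transition* $t$ of one of the forms

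$$(\mathrm{call},p,a,q),\qquad(\mathrm{int},p,a,q),\qquad(\mathrm{ret},p,s,a,q),$$

where $p,s,q\in Q$ and $a\in\Sigma$.

A *run* on $w$ is any sequence $q_0q_1\cdots$ of states. At position $i$ it uses the transition of the type of $i$ with $p=q_{i-1}$, $a=a_i$ and $q=q_i$. At a return with $\nu(j,i)$ it uses $s=q_{j-1}$, or $s=q_0$ if the return is pending. The weight of the run is $\mathrm{Val}$ of its sequence of transition weights.

The run is *accepting* if $q_0\in I$ and

$$\{q: q_i=q\text{ for infinitely many top-level }i\}\in\mathfrak F .$$

Let $\|\mathcal A\|(w)$ be the sum of the weights of the accepting runs. A *series* is a map from nested $\omega$-words to $D$, and it is *regular* if it equals some $\|\mathcal A\|$. The monoid $D$ is *regular* if all constant series, over all alphabets, are regular.

A *deterministic automaton* has no weights. It has one initial state and a function that determines $q$ from the other components of a transition. It therefore has exactly one run on each word, and acceptance is as above.

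### Logic

*Boolean formulas* $\beta$ and *formulas* $\varphi$ are given by

$$\begin{aligned}
\beta&::=\mathrm{Lab}_a(x)\mid\mathrm{call}(x)\mid\mathrm{ret}(x)\mid x\le y\mid\nu(x,y)\mid x\in X\mid\neg\beta\mid\beta\wedge\beta\mid\forall x\,\beta\mid\forall X\,\beta,\\
\varphi&::=d\mid\beta\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\forall x\,\varphi\mid\exists x\,\varphi\mid\exists X\,\varphi\qquad(d\in D).
\end{aligned}$$

Given a word and an assignment of the variables, formulas take values in $D$:

- A boolean formula has value $1$ if true and $0$ if false. A constant $d$ has value $d$.
- The connectives $\vee$ and $\wedge$ are interpreted by $+$ and $\diamond$.
- An existential quantifier sums over all values of its variable.
- $\forall x\,\varphi$ applies $\mathrm{Val}$ to the values of $\varphi$ at $x=1,2,\dots$.

A sentence $\varphi$ thus defines a series $[\![\varphi]\!]$. We write $\varphi\equiv\psi$ if the two values always agree. Boolean formulas express exactly the properties definable in classical MSO, so we often describe them in words.

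A formula is *almost boolean* if it is built from constants and boolean formulas by $\vee$ and $\wedge$. It is *$\forall$-restricted* if $\psi$ is almost boolean in every subformula $\forall x\,\psi$. Three further restrictions concern every subformula $\psi\wedge\theta$.

| $k$ | Name | Requirement on $\psi\wedge\theta$ |
|---|---|---|
| 1 | strongly-$\wedge$-restricted | both are almost boolean, or one is boolean |
| 2 | $\wedge$-restricted | $\psi$ is almost boolean, or $\theta$ is boolean |
| 3 | commutatively-$\wedge$-restricted | $\psi$ is almost boolean, or every constant of $\psi$ commutes under $\diamond$ with every constant of $\theta$ |

Let $\mathcal F_k$ be the set of $\forall$-restricted formulas that satisfy restriction $k$. It is closed under taking subformulas.

> **Theorem 1** (Droste–Dück). Let $D$ be an $\omega$-pv-monoid. In each of the following cases, a series is regular if and only if it is defined by a sentence of $\mathcal F_k$.
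>
> 1. $k=1$ and $D$ is regular.
> 2. $k=2$ and $D$ is left-distributive.
> 3. $k=3$ and $D$ is a cc-$\omega$-valuation semiring.

We use one published result, which involves no weights.

> **Fact** (Alur–Madhusudan [AM]; Löding–Madhusudan–Serre [LMS]). Every language of nested $\omega$-words definable by a classical MSO sentence is accepted by a deterministic automaton.

## 3. The proof

Call a formula *normal* if it has the form

$$\exists\bar U\,\forall x\,\alpha,$$

where $\alpha$ is almost boolean and $\bar U$ is a possibly empty list of first- and second-order variables. Normal formulas belong to all three fragments $\mathcal F_k$.

We need two elementary ways of rewriting an almost boolean formula $\gamma$.

First, the value of $\gamma$ depends only on the truth values of its finitely many boolean constituents. Listing the truth patterns gives a *step form*

$$\gamma\equiv\bigvee_{j=1}^m(\beta_j\wedge d_j),\tag{3}$$

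where $d_j\in D$, the $\beta_j$ are boolean with no new free variables, and exactly one $\beta_j$ holds for each word and assignment.

Second, suppose that $x$ is not free in $\gamma$. If $\gamma$ is boolean, then $\gamma\equiv\forall x\,\gamma$. If $D$ is left-distributive, put

$$\gamma^*=\gamma\qquad\text{or}\qquad\gamma^*=(\mathrm{first}(x)\wedge\gamma)\vee\neg\,\mathrm{first}(x)$$

according to the case fixed in (1), where $\mathrm{first}(x)$ is $\forall y\,(x\le y)$. When $\gamma$ has value $d$, the values of $\gamma^*$ at $x=1,2,\dots$ form the sequence $d^*$. Hence $\gamma\equiv\forall x\,\gamma^*$.

### 3.1 The two rules

Let $N=\exists\bar U\,\forall x\,\alpha$ and $N'=\exists\bar V\,\forall x\,\alpha'$ be normal. By renaming bound variables, we may assume that the variables in $\bar U,\bar V,x$ are distinct, that none of $\bar U$ occurs in $\alpha'$, and that none of $\bar V$ occurs in $\alpha$.

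Call a list of variables *idle* if its first-order variables are at the first position and its set variables are empty. With a fresh set variable $Z$, define the boolean formulas

$$\lambda=\text{“}Z=\emptyset\text{ and }\bar V\text{ is idle”},\qquad \rho=\text{“}Z=\mathbb N\text{ and }\bar U\text{ is idle”}.$$

**Lemma 1.** *We always have*

$$N\vee N'\;\equiv\;\exists Z\,\exists\bar U\,\exists\bar V\,\forall x\,\big((\lambda\wedge\alpha)\vee(\rho\wedge\alpha')\big).\tag{Or}$$

*Moreover,*

$$N\wedge N'\;\equiv\;\exists\bar U\,\exists\bar V\,\forall x\,(\alpha\wedge\alpha')\tag{And}$$

*holds in each of these cases:*

- **(a)** *$N$ or $N'$ is $\forall x\,\beta$, where $\beta$ is boolean and $x$ is not free in $\beta$.*
- **(b)** *$D$ is left-distributive and $N$ is $\forall x\,\gamma^*$, with $\gamma$ as above.*
- **(c)** *$D$ is a cc-$\omega$-valuation semiring and the constants of $\alpha$ commute with those of $\alpha'$.*

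*Both right-hand sides are normal and have no new constants or free variables.*

*Proof.* The last sentence is clear. Fix a word and an assignment. For a value $u$ of $\bar U$, let $e_u\in D^\omega$ list the values of $\alpha$ at $x=1,2,\dots$. Define $e'_v$ from $\alpha'$ in the same way. Then $N$ and $N'$ have values $\sum_u\mathrm{Val}(e_u)$ and $\sum_v\mathrm{Val}(e'_v)$.

The right side of (Or) is a sum over triples $(Z,u,v)$. The conditions $\lambda$ and $\rho$ exclude each other and do not involve $x$. For each $u$, exactly one triple satisfies $\lambda$, and it contributes $\mathrm{Val}(e_u)$. For each $v$, exactly one triple satisfies $\rho$, and it contributes $\mathrm{Val}(e'_v)$. All other triples contribute $0$. This proves (Or).

The rule (And) asserts that

$$\Big(\sum_u\mathrm{Val}(e_u)\Big)\diamond\Big(\sum_v\mathrm{Val}(e'_v)\Big)=\sum_{u,v}\mathrm{Val}(e_u\diamond e'_v).$$

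(a) One sum on the left has the single term $\mathrm{Val}(1,1,\dots)$ or $\mathrm{Val}(0,0,\dots)$. In the first case both sides equal the other sum. In the second both sides are $0$.

(b) The first sum has the single term $\mathrm{Val}(d^*)=d$, where $d$ is the value of $\gamma$. Distribute $d$ over the second sum and apply (1).

(c) In a semiring, the set $K(d)$ of elements commuting with $d$ contains $0$ and $1$ and is closed under $+$ and $\diamond$. So an element that commutes with the constants of an almost boolean formula commutes with all its values. Applying this first to $\alpha$ and then to $\alpha'$ shows that every value of $\alpha$ commutes with every value of $\alpha'$. Now expand the product of the two sums and apply (2). ∎

### 3.2 Automata and normal sentences

**Lemma 2.** *Over any $\omega$-pv-monoid, a series is regular if and only if it is defined by a normal sentence.*

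*Proof.* **From an automaton to a sentence.** Encode a run of $\mathcal A=(Q,I,\delta,\mathfrak F)$ by the sets $X_q=\{i\in\mathbb N:q_{i-1}=q\}$. This is a bijection between runs and partitions $\bar X=(X_q)_{q\in Q}$ of $\mathbb N$, with empty parts allowed.

For a transition $t$ with source $p$, letter $a$ and target $q$, let the boolean formula $\chi_t(\bar X,x)$ say that $\bar X$ encodes an accepting run that uses $t$ at $x$. Explicitly, it says:

- $\bar X$ is a partition, and the first position lies in $X_r$ for some $r\in I$.
- For some $F\in\mathfrak F$ and all $r\in Q$: $r\in F$ if and only if there are arbitrarily large top-level $y$ with $y+1\in X_r$.
- $x$ has the type of $t$ and the letter $a$, and $x\in X_p$ and $x+1\in X_q$.
- If $t=(\mathrm{ret},p,s,a,q)$, then $X_s$ contains the position $y$ with $\nu(y,x)$, or the first position if there is no such $y$.

Consider the normal sentence

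$$\exists\bar X\,\forall x\,\bigvee_t\big(\chi_t\wedge\delta(t)\big).$$

If $\bar X$ encodes an accepting run, exactly one $\chi_t$ holds at each position, so $\bar X$ contributes the weight of that run. Every other $\bar X$ contributes $0$. The sentence therefore defines $\|\mathcal A\|$.

**From a sentence to an automaton.** Let $N=\exists U_1\cdots\exists U_n\,\forall x\,\alpha$ be a normal sentence, with the displayed variables distinct. Write $\alpha$ in step form (3), and put $C=\{0,1\}^n\times\{1,\dots,m\}$.

For a word $w$ and a value $u=(u_1,\dots,u_n)$ of $\bar U$, define the *record* $c(w,u)=(b_i,j_i)_{i\in\mathbb N}\in C^\omega$ as follows:

- Bit $\ell$ of $b_i$ tells whether $i\in u_\ell$, or whether $i=u_\ell$ if $U_\ell$ is first-order.
- $j_i$ is the unique $j$ such that $\beta_j$ holds at $\bar U=u$ and $x=i$.

Let $L$ be the set of all pairs $(w,c(w,u))$, viewed as nested words over $\Sigma\times C$. Different $u$ have different records, so

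$$[\![N]\!](w)=\sum_{c=(b_i,j_i)_i\,:\ (w,c)\in L}\mathrm{Val}(d_{j_1},d_{j_2},\dots).\tag{4}$$

The language $L$ is defined by the classical MSO sentence "there is $\bar U$ such that, at every $x$, the bits describe $\bar U$ and the index is a $j$ for which $\beta_j(\bar U,x)$ holds". Here the letter tests in $\beta_j$ read the $\Sigma$-component. By the Fact, $L$ is accepted by a deterministic automaton $\mathcal B$, with states $P$, initial state $p_0$ and accepting family $\mathfrak G$.

We let $\mathcal A$ guess $c$ and simulate $\mathcal B$. Its state set is $P\times C$. Its only initial state is $(p_0,c_0)$, for an arbitrary fixed $c_0\in C$. A set of states is accepting if its projection to $P$ lies in $\mathfrak G$.

Consider a transition that reads $a$ and goes from $(p,\cdot)$ to $(p',(b,j))$, with additional state $(s,\cdot)$ if it is a return. Give it weight $d_j$ if $\mathcal B$ has the transition of the same type that reads $(a,(b,j))$ and goes from $p$ to $p'$, with additional state $s$ if it is a return. Otherwise give it weight $0$.

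A run of $\mathcal A$ on $w$ from its initial state consists of a sequence $c=(b_i,j_i)_{i\in\mathbb N}$ and a sequence $p_0p_1\cdots$ in $P$. Unless the latter is the run of $\mathcal B$ on $(w,c)$, some transition has weight $0$ and the run contributes nothing.

This leaves exactly one run for each $c$, and its weight is $\mathrm{Val}(d_{j_1},d_{j_2},\dots)$. Since $C$ is finite, a state $p$ occurs infinitely often at top-level positions exactly when some $(p,\cdot)$ does. So this run is accepting exactly when $(w,c)\in L$. Hence $\|\mathcal A\|(w)$ is the sum (4). ∎

### 3.3 The induction

**Lemma 3.** *In case $k$ of Theorem 1, every $\varphi\in\mathcal F_k$ is equivalent to a normal formula with no new free variables. For $k=2,3$, no new constants are needed either.*

*Proof.* We use induction on $\varphi$.

Suppose first that $\varphi$ is almost boolean. For $k=2,3$, take $\forall x\,\varphi^*$ with $x$ fresh. For $k=1$, write $\varphi$ in step form (3). Each $d_j$ is equivalent to a normal sentence, by regularity of $D$ and Lemma 2. Each $\beta_j$ is equivalent to $\forall x\,\beta_j$ with $x$ fresh. Combine these by case (a) of (And) and then by (Or).

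If $\varphi$ is not almost boolean, it has one of four forms.

- $\varphi=\forall x\,\psi$. This is already normal, since $\varphi$ is $\forall$-restricted.
- $\varphi=\exists U\,\psi$. Put $\exists U$ in front of a normal form of $\psi$.
- $\varphi=\psi\vee\theta$. Apply (Or) to normal forms of $\psi$ and $\theta$.
- $\varphi=\psi\wedge\theta$. The conjuncts are not both almost boolean, so restriction $k$ leaves the following possibilities.
  - $k\le2$ and one conjunct $\beta$ is boolean. Use $\forall x\,\beta$ as its normal form, normalize the other conjunct, and apply case (a) of (And).
  - $k\ge2$ and $\psi$ is almost boolean. Use $\forall x\,\psi^*$ as its normal form, normalize $\theta$, and apply case (b).
  - $k=3$ and the constants of $\psi$ commute with those of $\theta$. Their normal forms have no new constants, so case (c) applies. ∎

**Proof of Theorem 1.** A regular series is defined by a normal sentence by Lemma 2, and this sentence lies in every $\mathcal F_k$. Conversely, a sentence of $\mathcal F_k$ is equivalent to a normal sentence by Lemma 3, so its series is regular by Lemma 2. ∎

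## 4. By-products

Nothing in this section is needed for Theorem 1.

**Effectiveness and size.** All translations are effective when finite sums and products in $D$ are computable and, for $k=1$, automata for the constants are given.

For $k=2,3$, normalization performs no computation in $D$ and copies no subformula. A formula of length $n$ produces at most $n$ existentially quantified prefix variables. Each use of (Or) therefore adds $O(n)$ symbols, and every other step adds $O(1)$. The normal form thus has length $O(n^2)$, counting variables and constants as single symbols.

**Dropping the $\forall$-restriction.** The other main result of [DD] says that, in cases 2 and 3, every formula satisfying restriction $k$ is equivalent to a strongly-$\wedge$-restricted one, and that $\forall$-restrictedness can be preserved. Iterating our rules gives a stronger statement.

**Theorem 2.** *In case $k\in\{2,3\}$ of Theorem 1, let $\varphi$ satisfy restriction $k$, without necessarily being $\forall$-restricted. Then $\varphi$ is equivalent to a string of quantifiers followed by an almost boolean formula. If $\varphi$ is $\forall$-restricted, this formula can be chosen normal.*

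*Proof.* The equivalences of Lemma 1 remain true for arbitrary formulas $\alpha,\alpha'$. Only case (c) used that they are almost boolean. To extend that case, it suffices to show that $K(d)$ is also closed under arbitrary sums and under $\mathrm{Val}$. Distributivity gives the first. For $e\in K(d)^\omega$, equations (2) and (1) give the second:

$$\mathrm{Val}(e)\diamond d=\mathrm{Val}(e)\diamond\mathrm{Val}(d^*)=\mathrm{Val}(e\diamond d^*)=\mathrm{Val}(d^*\diamond e)=d\diamond\mathrm{Val}(e).$$

Call a subformula $\forall x\,\psi$ *bad* if $\psi$ is not almost boolean. We use induction on the nesting depth $h$ of bad subformulas. The case $h=0$ is Lemma 3.

For $h>0$, run the procedure of Lemma 3, leaving each subformula $\forall x\,\psi$ that it reaches unchanged. This gives $\varphi\equiv\exists\bar U\,\forall x\,\alpha$. The formula $\alpha$ is built by $\vee$ and $\wedge$ from almost boolean formulas and the bodies $\psi$ so reached, so its depth is less than $h$.

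Also, $\alpha$ satisfies restriction $k$. Indeed, each new conjunction has an almost boolean left side, or a boolean right side (when $k=2$), or sides with commuting constants (when $k=3$). Now apply the induction hypothesis to $\alpha$. ∎

## Appendix: two conventions

**Pending returns.** At a pending return, [DD] takes $s=q_I$ "for some $q_I\in I$". We have read this as the initial state of the run. The choice does not affect the proof. The automaton constructed in Lemma 2 has only one initial state. In the other direction, a fixed $q_I$ changes only the last clause of $\chi_t$. A choice of $q_I$ at each pending return can be recorded in further set variables, required to contain only pending returns.

**The form of the Fact.** The Fact is quoted in [DD] for exactly the model used here. In the original sources, [AM] translates MSO into nondeterministic Büchi automata, and [LMS] turns these into deterministic stair parity automata. The latter push a stack symbol at each call and evaluate acceptance at the *steps*. These are the times $n$ after which the stack never falls below its height at time $n$.

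To pass to our model, let the state also store the top stack symbol, with $\bot$ for the empty stack. A return at $i$ then finds the popped symbol in $q_{i-1}$ and the new top symbol in $s$. Let the state further store the previous state of the original automaton, or a blank after a non-pending return. A time $n$ is a step exactly when $n+1$ is top-level and is not a non-pending return. The parity condition on steps therefore becomes a Muller condition on top-level positions.
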